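\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Og}{\Omega}
\newcommand{\eg}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\llg}{\lambda}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\avg}[2]{\langle #1\rangle_{#2}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\begin{center}
{\LARGE\em A Short Proof of the Existence of Strong Solutions to
Degenerate or Singular Strongly Coupled Elliptic Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
D.~Le's existence theorem for strongly coupled elliptic systems, which assumes
that a function of the solutions has small BMO norm in small balls, is derived
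from the $W^{2,q}$ estimate for the Laplacian and one pointwise inequality.
The system is not differentiated, and no weights or iterations are used.
The spectral gap condition, the restriction on the dimension and all but one of
the integrability conditions are removed. Examples explain the corrections that
we make to the original statements.
\end{abstract}

\section{Introduction}

Let $\Og\subset\RR^n$, $n\ge2$, be a smooth bounded domain. We study the system
\begin{equation}\label{e1}
\begin{cases}
-\Div(A(x,u)Du)=\hat f(x,u,Du)&\text{in }\Og,\\
u=0\quad\text{or}\quad \partial u/\partial\nu=0&\text{on }\partial\Og,
\end{cases}
\end{equation}
for $u:\Og\to\RR^m$. Here $A=[a_{ij}]$ is an $m\times m$ matrix, and the $i$-th
entry of $\Div(ADu)$ is $\sum_j\Div(a_{ij}Du_j)$. The ellipticity of $A$ may tend
to zero or to infinity with $|u|$. A \emph{strong} solution lies in
$C(\bar\Og)\cap W^{1,\infty}_{loc}\cap W^{2,2}_{loc}$. We call a solution
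\emph{regular} if it lies in $W^{2,q}(\Og)$ for every $q<\infty$. Regular
solutions are strong.

Extending his work \cite{LeJFA}, Le \cite{Le} proved that \eqref{e1} has a strong
solution if, along a homotopy, $K(u)$ has uniformly small BMO norm in small balls
for a suitable map $K$. The main result is \cite[Theorem 4.2]{Le}, and
\cite[Theorem 2.1]{Le} is its version for a logarithmic $K$. The proof
differentiates the system and tests it with $|Du|^{2p-2}Du$, which requires a
spectral gap. The resulting terms are controlled by the Gagliardo--Nirenberg
inequality with Muckenhoupt weights of \cite{LeGN}. An iteration over radii, an
iteration over $p$ and the regularity theory of weak solutions finish the
argument. For later developments of this method see \cite{LePar,LeBook,Le25}.

We keep Le's use of the Leray--Schauder degree and replace the a priori estimate.
Since $A$ acts only on the components of $u$, multiplication by $A^{-1}$ turns the
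principal part of \eqref{e1} into the Laplacian. The substitution
\begin{equation}\label{Phi}
w=\Phi(u),\qquad \Phi(z)=\Big(\log\rho(z),\frac{z}{\rho(z)}\Big)\in\RR^{1+m},
\qquad \rho(z)=\sqrt{1+|z|^2},
\end{equation}
then gives $|\Delta w|\le C|Dw|^2+{}$lower order terms. Smallness of the mean
oscillation absorbs $|Dw|^2$. It also bounds $\rho(u)$ by a very small power of
$\|D^2w\|_{L^q}$, and this is why no weights are needed.

The tools have a history. Absorbing a quadratic gradient term into a $W^{2,q}$
estimate by interpolation is classical for scalar equations; see Amann and Crandall
\cite{AC}. Gagliardo--Nirenberg inequalities with a BMO term are due to Meyer and
Rivi\`ere \cite{MR} and Strzelecki \cite{St}. Our Lemma~\ref{GN} adapts the
pointwise method of \cite{Ka,MS,Mi,VS}, and its last assertion is a logarithmic
inequality in the manner of \cite{BG,KT}. We prove the lemma in full, since we need
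it up to the boundary and with the oscillation of $|g|$ in place of that of $g$.

Our structural condition is the following.
\begin{description}
\item[S)] $A$ is $C^1$ and $\hat f$ is continuous. There are a continuous function
$\llg>0$ and a differentiable function $f\ge0$ on $\RR^m$, and constants
$C_*,k\ge1$, such that for all $x\in\Og$, $z,\xi\in\RR^m$ and $p\in\RR^{mn}$
\begin{gather*}
A(x,z)\xi\cdot\xi\ge C_*^{-1}\llg(z)|\xi|^2,\qquad
|A_x(x,z)|+\rho(z)|A_u(x,z)|\le C_*\llg(z),\\
\llg(z)+\llg(z)^{-1}\le C_*\rho(z)^k,\qquad
|\hat f(x,z,p)|\le C_*\llg(z)\Big(|p|+\frac{|p|^2}{\rho(z)}\Big)+C_*f(z).
\end{gather*}
\end{description}

Section~\ref{res} states the results and compares them with \cite{Le}.
Section~\ref{GNsec} contains the interpolation lemma, and Section~\ref{tech} the
existence theorem from which the results are deduced in Section~\ref{proofs}.
The Appendix consists of counterexamples and plays no part in the proofs.

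\section{Preliminaries and Main Results}\label{res}

Consider the family
\begin{equation}\label{fam}
-\Div(A(x,\sg u)Du)+\kappa(1-\sg)u=\hat f(x,\sg u,\sg Du),\qquad \sg\in[0,1],
\end{equation}
with the boundary condition of \eqref{e1}. We take $\kappa=0$ for the Dirichlet
problem and $\kappa=1$ for the Neumann problem. Let $\cS$ be the set of pairs
$(\sg,u)$ such that $u$ is a regular solution of \eqref{fam}.

We write $\|\cdot\|_q$ for the norm of $L^q(\Og)$ and $\avg{g}{B}$ for the mean of
$g$ over $B$. As in \cite{Le}, the BMO norm includes the $L^1$ norm. We set
\[
[g]_R=\sup\Big\{\avg{|g-\avg gB|}{B}+\int_B|g|\,dx\ :\
B\subset\Og\text{ is a ball of radius at most }R\Big\}.
\]
For a map $Z$ defined on $\RR^m$, we say that $Z(u)$ is \emph{small in small balls} if
\[
\lim_{R\to0}\ \sup_{(\sg,u)\in\cS}\,[Z(u)]_R=0 .
\]
We need a single integrability condition.
\begin{description}
\item[I)] There are $r>n/2$ and $C_0$ such that
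$\|f_u(\sg u)/\llg(\sg u)\|_r\le C_0$ for all $(\sg,u)\in\cS$.
\end{description}

\begin{theorem}\label{thmK}
Assume S) and I). Let $K:\RR^m\to\RR^m$ be a $C^1$ map whose derivative is
everywhere invertible, with $|K_u(z)^{-1}|\le C\rho(z)$. If $K(u)$ is small in
small balls, then \eqref{e1} has a regular solution.
\end{theorem}

For $\llg_0>0$ and $\eg_0\ge0$ put
\[
K_{\eg_0}(z)=\big(\big|\log|U|\big|+\eg_0\big)\frac{U}{|U|},\qquad
U=U(z)=[\llg_0+|z_i|]_{i=1}^m .
\]

\begin{theorem}\label{thmlog}
Assume S) and I), and let $m\llg_0^2\ge1$ or $\eg_0>0$. If $\log(\llg_0+|u|)$ and
$K_{\eg_0}(u)$ are small in small balls, then \eqref{e1} has a regular solution.
\end{theorem}

Theorem~\ref{thmK} corresponds to \cite[Theorem 4.2 and Corollary 4.3]{Le}, and
Theorem~\ref{thmlog} with $\eg_0=0$ to \cite[Theorem 2.1]{Le}. Let us check that
the hypotheses made there imply ours.

The weight $\omega(x)$ of \cite{Le} is Lipschitz and lies between two positive
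constants, so it only changes constants. Conditions A), AR) and F) of \cite{Le}
contain the ellipticity bound of S) and, with $\llg\in C^1$,
\[
|A_x|\le C\llg,\quad |A_u|\le C|\llg_u|,\quad |z||\llg_u|\le C\llg,\quad
|\hat f|\le C(\llg|p|+|\llg_u||p|^2+f).
\]
The third bound gives $|\llg_u|\le C\llg/\rho$, and integration along rays gives
$\llg^{\pm1}\le C\rho^k$. Hence S) holds. Condition H) of \cite{Le} makes $K_u^{-1}$
Lipschitz, so that $|K_u^{-1}|\le C\rho$. Condition I) is one of the integral bounds
assumed there. We do not use the other integral bounds, the spectral gap condition,
the conditions on $D\hat f$, the growth condition AF), the Muckenhoupt condition,
or the restriction $n\le3$ for quadratic growth.

\begin{rem}\label{corr}
Our statements depart from the printed ones in three places.

(a) For the Neumann problem, \cite{Le} also takes $\kappa=0$. The theorems are then
false (Example~\ref{exN}). For the Dirichlet problem our family is that of \cite{Le}.

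(b) The bound in I) is printed in \cite{Le} with $u$ in place of $\sg u$. The proof
there applies the case $\sg=1$ to the data of \eqref{fam} and thus uses $\sg u$,
which is also the form printed in the sequel \cite{LePar}. The form with $u$ is
sufficient if $f$ is, for instance, convex or of polynomial growth
(Remark~\ref{variants}). In general it is not (Example~\ref{exS}).

(c) This point concerns only Theorem~\ref{thmlog}. The constant $\llg_0$ is not
specified in \cite{Le}, and AF) is the same condition for all $\llg_0>0$. If
$m\llg_0^2<1$, then $K_0$ collapses the hypersurface $|U|=1$ to a point. In that
range we prove the theorem for every $K_{\eg_0}$ with $\eg_0>0$, the maps with
which \cite{Le} actually works, but not for $K_0$. For $K_0$ it is false under S)
(Example~\ref{exK}); we do not decide whether the further conditions of \cite{Le}
can rescue it. The argument in \cite{Le} does not cover this case, since it needs
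$\eg_0$ to lie below a threshold that depends on $\eg_0$ through
\cite[Lemma 6.1]{Le}.
\end{rem}

Besides the Sobolev inequalities, the Hardy--Littlewood maximal theorem and the
Leray--Schauder degree \cite[\S8]{De}, the proofs use two classical facts.
\begin{description}
\item[L)] \cite[\S2.4]{Gr} For $1<q<\infty$ and $h\in L^q(\Og)$, the equation
$w-\Delta w=h$ with homogeneous Dirichlet or Neumann condition has a unique solution
in $W^{2,q}(\Og)$, and $\|w\|_{W^{2,q}}\le C\|h\|_q$.
\item[HP)] (Hadamard--Plastock \cite{Pl}) A $C^1$ map $K:\RR^m\to\RR^m$ with
invertible derivative and $|K_u(z)^{-1}|\le C(1+|z|)$ is a diffeomorphism onto $\RR^m$.
\end{description}

\section{A Gagliardo--Nirenberg inequality with small oscillation}\label{GNsec}

Since $\partial\Og$ is smooth, there is $R_\Og>0$ such that each $x\in\Og$ lies in
an open ball of radius $R_\Og$ contained in $\Og$. Contracting this ball towards $x$
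produces nested balls $B_t\subset\Og$ of radius $t\in(0,R_\Og]$, all containing $x$.

\begin{lemma}\label{GN}
Let $n<q<\infty$ and $\theta=(2-n/q)^{-1}\in(\frac12,1)$. Let $0<\eg\le1$ and
$0<R\le R_\Og$. If a real function $g\in W^{2,q}(\Og)$ satisfies $[\,|g|\,]_R\le\eg$,
then for any $X\ge2+\|D^2g\|_q$
\begin{equation}\label{three}
\|Dg\|_{2q}^2\le C\eg X+C_R,\qquad
\|Dg\|_\infty\le C_RX^\theta,\qquad
\|g\|_\infty\le C\eg\log X+C_R .
\end{equation}
Here $C$ depends only on $n,q$, and $C_R$ only on $n,q,\Og,R$.
\end{lemma}

\begin{proof}
Note that $g\in C^1(\bar\Og)$. Fix $x\in\Og$ and $t\le R$, and let $\ell$ be the
first order Taylor polynomial of $g$ at $x$. The hyperplane through the center of
$B_t$ orthogonal to $D\ell$ cuts $B_t$ in two halves, and on one of them $\ell$ does
not change sign. On that half $|\ell|$ is affine with slope $|Dg(x)|$, so its $L^1$
distance from the constants is $c_nt^{n+1}|Dg(x)|$ with $c_n>0$. Comparing with the
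constant $\avg{|g|}{B_t}$ and using $\big||g|-|\ell|\big|\le|g-\ell|$, we get
\[
t|Dg(x)|\le C\eg+C\avg{|g-\ell|}{B_t}.
\]
For smooth $g$ and $y\in B_t$, Taylor's formula gives
$|g(y)-\ell(y)|\le4t^2\int_0^1|D^2g(x+s(y-x))|\,ds$. The map $y\mapsto x+s(y-x)$
takes $B_t$ onto $B_{st}$, so averaging in $y$ yields
$\avg{|g-\ell|}{B_t}\le4t\int_0^t\avg{|D^2g|}{B_s}\,ds$. This extends to $W^{2,q}$
by density, because $\avg{|h|}{B_s}\le Cs^{-n/q}\|h\|_q$ and $n/q<1$. Therefore
\begin{equation}\label{pointwise}
|Dg(x)|\le \frac{C\eg}{t}+C\int_0^t\avg{|D^2g|}{B_s}\,ds,\qquad 0<t\le R.
\end{equation}

Let $M$ be the uncentered maximal function of $|D^2g|$, extended by zero. The
integral in \eqref{pointwise} is at most $tM(x)$. Taking
$t=\min\{R,(\eg/M(x))^{1/2}\}$ gives $|Dg|^2\le C\eg M+CR^{-2}$. The first estimate
follows from $\|M\|_q\le CX$.

The integral is also at most $Ct^{1-n/q}X$. Taking $t=RX^{-\theta}$ gives the second
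estimate, since $1-\theta(1-n/q)=\theta$.

Finally, let $a_j$ be the mean of $|g|$ over $B_{2^{-j}R}$. Then $a_0\le C_R$ and
$|a_{j+1}-a_j|\le2^n\eg$. Hence
\[
|g(x)|\le a_J+2^{1-J}R\|Dg\|_\infty\le C_R+2^n\eg J+C_R2^{-J}X^\theta ,
\]
and $J=\lceil\log_2X\rceil$ gives the third estimate.
\end{proof}

\section{The main technical theorem}\label{tech}

Let $\Phi=(\Phi_0,\dots,\Phi_m)$ be the map \eqref{Phi}, and put
$\Psi=(|\Phi_0|,\dots,|\Phi_m|)$.

\begin{theorem}\label{thmtech}
Assume S) and I). If $\Psi(u)$ is small in small balls, then \eqref{e1} has a
regular solution.
\end{theorem}

Expanding the divergence and multiplying by $A^{-1}$, we write \eqref{fam} as
$-\Delta u=G(\sg,x,u,Du)$, where
\[
G(\sg,x,z,p)=A^{-1}\Big[\sum_{\alpha=1}^n\Big(A_{x_\alpha}
+\sg\sum_{j=1}^m p_{j\alpha}A_{u_j}\Big)p_\alpha
+\hat f(x,\sg z,\sg p)-\kappa(1-\sg)z\Big].
\]
Here $p_\alpha=[p_{j\alpha}]_{j=1}^m$, and $A$ and its derivatives are evaluated at
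$(x,\sg z)$. By S) we have $|A^{-1}|\le C_*/\llg(\sg z)$, so
\begin{equation}\label{G}
|G(\sg,x,z,p)|\le C\Big(|p|+\frac{\sg|p|^2}{\rho(\sg z)}
+\frac{f(\sg z)+|z|}{\llg(\sg z)}\Big).
\end{equation}

\begin{lemma}\label{bound}
Under the hypotheses of Theorem~\ref{thmtech}, $\|u\|_{C^1(\bar\Og)}$ is bounded
uniformly over $(\sg,u)\in\cS$.
\end{lemma}

\begin{proof}
We may assume $r<n$ in I). Then $q=nr/(n-r)$ is larger than $n$. Let $\eg\in(0,1]$,
to be fixed at the end, and choose $R\le R_\Og$ so that $[\Psi(u)]_R\le\eg$ on $\cS$.
Below, no constant depends on $(\sg,u)$, and $C,C_1$ do not depend on $\eg$ or $R$.
For $(\sg,u)\in\cS$ put
\[
w=\Phi(u),\qquad F=f(\sg u),\qquad X=2+\|D^2w\|_q,\qquad
S=\max_{\bar\Og}\rho(u)=e^{\|w_0\|_\infty}.
\]
Lemma~\ref{GN} applies to each component of $w$ and gives
\begin{equation}\label{w}
\|Dw\|_{2q}^2\le C\eg X+C_R,\qquad \|Dw\|_\infty\le C_RX^\theta,\qquad
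S\le C_RX^{C\eg}.
\end{equation}

\emph{Step 1: the equation.} We have $|D\Phi|\le C/\rho$ and $|D^2\Phi|\le C/\rho^2$.
From $u_i=e^{w_0}w_i$ and $|w_i|\le1$ for $i\ge1$ we get $|Du|\le2\rho(u)|Dw|$. Also
$\sg/\rho(\sg z)\le1/\rho(z)$, $\llg(\sg u)^{\pm1}\le C_*S^k$ and
$|w|\le1+\log S\le S$. The chain rule and \eqref{G} now give
\[
|w-\Delta w|\le S+C\frac{|\Delta u|}{\rho(u)}+C\frac{|Du|^2}{\rho(u)^2}
\le C|Dw|^2+CS^k(1+F).
\]
Since $\Phi(0)=0$, the function $w$ satisfies the same boundary condition as $u$.
By L),
\begin{equation}\label{X}
X\le C\|Dw\|_{2q}^2+CS^k(1+\|F\|_q).
\end{equation}

\emph{Step 2: the reaction term.} The function $F$ is bounded and everywhere
differentiable, with
\[
|DF|\le|f_u(\sg u)||Du|\le CS^{k+1}\|Dw\|_\infty\,\frac{|f_u(\sg u)|}{\llg(\sg u)} .
\]
By I), $F\in W^{1,r}(\Og)$, and the Sobolev--Poincar\'e inequality gives
$\|F-\avg F\Og\|_q\le CS^{k+1}\|Dw\|_\infty$. To bound the mean, take a ball
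$B\subset\Og$ of radius $R$. As $\int_B\log\rho(u)\,dx\le1$, we have $|u|\le C_R$,
and hence $F\le C_R$, on a set of measure at least $|B|/2$. On this set we compare
$\avg F\Og$ with $F$, and obtain
\begin{equation}\label{F}
\|F\|_q\le C_R\big(1+S^{k+1}\|Dw\|_\infty\big).
\end{equation}

\emph{Step 3: absorption.} Inserting \eqref{F} and \eqref{w} into \eqref{X}, we find
\[
X\le C_1\eg X+C_RX^{\theta+C_1\eg}.
\]
Fix $\eg$ so that $C_1\eg<1-\theta$. Then $C_1\eg<\frac12$ and the last exponent is
less than $1$, so $X$ is bounded. By \eqref{w}, so are $S$ and
$\|Du\|_\infty\le2S\|Dw\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmtech}]
On $C^1(\bar\Og,\RR^m)$ define
\[
T_\sg v=(1-\Delta)^{-1}\big(v+G(\sg,\cdot,v,Dv)\big),
\]
the inverse being that of L). By \eqref{G} and dominated convergence,
$(\sg,v)\mapsto T_\sg v$ is continuous into $W^{2,q}$ and bounded on bounded sets,
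for every finite $q>n$. It is therefore compact into $C^1(\bar\Og)$, and the fixed
points of $T_\sg$ are the regular solutions of \eqref{fam}. By Lemma~\ref{bound}
they all lie in one open ball $\mathcal B$, so $\deg(I-T_\sg,\mathcal B,0)$ does not
depend on $\sg$.

The map $T_0$ is affine: $T_0v=Lv+b$ with $L$ linear and compact. If $v=Lv$, then
$-\Div(A(x,0)Dv)+\kappa v=0$ with the homogeneous boundary condition. Testing with
$v$ gives $v=0$, by our choice of $\kappa$. Thus $I-L$ is invertible, $T_0$ has
exactly one fixed point, and the degree is $\pm1$. Hence $T_1$ has a fixed point.
\end{proof}

\begin{rem}\label{variants}
(a) If $f\le C\rho^l$ for some $l\ge0$, then $F\le CS^l$ replaces Step 2, and I) is
not needed at all. Suppose more generally that $f(\sg z)\le C(f(z)+\rho(z)^l)$ for
$\sg\in[0,1]$, as when $f$ is convex or nondecreasing along rays. Then Step 2 can be
applied to $f(u)$, and I) may be imposed on $u$ instead of $\sg u$.

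(b) The smallness hypothesis may be imposed on $v=\sg u$ instead of $u$, as in
\cite{LePar}. After multiplying \eqref{G} by $\sg$, the proof of Lemma~\ref{bound}
applies to $\Phi(v)$ and bounds $v$ in $C^1$. This bounds $u$ if $\sg\ge\frac12$.
If $\sg<\frac12$, testing \eqref{fam} with $u$ bounds $u$ in $W^{1,2}$. Since now
$|\Delta u|\le C(1+|u|+|Du|)$, L) and interpolation bound $u$ in $W^{2,q}$.
\end{rem}

\section{Proof of the main results}\label{proofs}

Suppose that a map $Z$ on $\RR^m$ has the following property: for every $\eta>0$
there is $C_\eta$ such that
\begin{equation}\label{T}
|\Psi(a)-\Psi(b)|\le\eta+C_\eta|Z(a)-Z(b)|\qquad\text{for all }a,b\in\RR^m.
\end{equation}
Average this over $a=u(x)$, $b=u(y)$ with $x,y\in B$, and integrate it over $B$ with
$a=u(x)$, $b=0$. For $R\le1$ this gives
\[
[\Psi(u)]_R\le C\eta+CC_\eta\big([Z(u)]_R+|Z(0)|R^n\big).
\]
So if $Z(u)$ is small in small balls, then so is $\Psi(u)$, and
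Theorem~\ref{thmtech} applies. It remains to verify \eqref{T}.

\begin{proof}[Proof of Theorem~\ref{thmK}]
By HP), $K$ is a diffeomorphism of $\RR^m$. The derivative of $\Phi\circ K^{-1}$ at
$K(z)$ is $D\Phi(z)K_u(z)^{-1}$, which is bounded. Hence
$|\Psi(a)-\Psi(b)|\le|\Phi(a)-\Phi(b)|\le C|K(a)-K(b)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmlog}]
Write $K=K_{\eg_0}$ and $Z(z)=(\log(\llg_0+|z|),K(z))$. The component
$\Psi_0=\log\rho$ is a Lipschitz function of $\log(\llg_0+|z|)$. The remaining part
$P(z)=[\,|z_i|/\rho(z)]_{i=1}^m$ of $\Psi$ is bounded. It therefore suffices to show
that $Z(a^j)-Z(b^j)\to0$ implies $P(a^j)-P(b^j)\to0$. Passing to subsequences, we may
assume that both sequences tend to infinity or that both converge.

In the first case the claim holds because $|K(z)|\to\infty$ and
$P(z)-K(z)/|K(z)|\to0$ as $|z|\to\infty$. In the second case the limits satisfy
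$|a|=|b|$ and $K(a)=K(b)$. If $K(a)\ne0$, then $U(a)=tU(b)$ with, say, $t\ge1$. Thus
$|a_i|\ge|b_i|$ for all $i$, and $|a|=|b|$ forces equality. If $K(a)=0$, then
$\eg_0=0$ and $|U(a)|=|U(b)|=1$, so $m\llg_0^2\ge1$ forces $a=b=0$. Either way
$P(a)=P(b)$.
\end{proof}

\section{Appendix}

The three examples justify the three parts of Remark~\ref{corr}. In all of them
$A=I$, $\llg=1$, and $\Og$ is the unit ball.

\begin{exam}\label{exN}
Take the Neumann condition, $\kappa=0$, $\hat f=(1,0,\dots,0)$ and $f=1$. By the
divergence theorem, \eqref{fam} has no solution for any $\sg$. Every hypothesis on
its solutions holds vacuously, and \eqref{e1} has no solution. The same is true for
any other $A$.
\end{exam}

\begin{exam}\label{exS}
Take the Dirichlet condition, $n=10$, $m=2$ and $\llg_0=1$. Let $\phi:\RR\to[0,1]$ be
smooth, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[\frac34,\infty)$. Let
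$\Lambda$ be the first Dirichlet eigenvalue of the annulus $\{\frac12<|x|^2<1\}$.
Fix $N>2\Lambda$ and put
\[
\hat f(z)=\big(N\phi(z_2)e^{z_1},\,20\big),\qquad f(z)=20+N\phi(z_2)e^{z_1}.
\]
A solution of \eqref{fam} has $u_2=1-|x|^2$ and $u_1>0$. In the annulus
$-\Delta u_1\ge\sg Nu_1$, so $\sg N\le\Lambda$ and $\sg<\frac12$. In particular
\eqref{e1} has no solution.

For $\sg<\frac12$ we have $\phi(\sg u_2)=1$, and $v=\sg u_1$ solves
$-\Delta v=\mu e^v$ with $\mu=\sg N$. By \cite{GNN,JL}, this Dirichlet problem has a
classical solution only for $\mu<16$. The solution $v_\mu$ is unique and radial, and
it increases to $-2\log|x|$ as $\mu\uparrow16$. Thus $u_1$ is radial and
$0\le-\Delta u_1\le N|x|^{-2}$, whence
\[
|Du_1|\le \frac{N}{8|x|},\qquad u_1\le\frac N8\log\frac1{|x|}.
\]
Since $f_u(u)=0$ for $|x|\le\frac12$, the functions $f_u(u)$ are uniformly bounded.
All the integral bounds printed in \cite[Theorem 2.1]{Le} follow.

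Next, $|x||Du_1|/(1+u_1)\to0$ as $x\to0$, uniformly in $\sg$. Indeed, for
$\mu\le\mu_1<16$ the gradients are uniformly bounded. For $\mu>\mu_1$ we have
$u_1\ge v_{\mu_1}$, which is as large as we wish near $0$ if $\mu_1$ is close to $16$.
The functions $\log(1+|u|)$, $K_0(u)$ and $[\operatorname{arsinh}u_i]_{i=1}^2$ have
gradients at most $C+C|Du_1|/(1+u_1)$, hence at most $C_\eta+\eta/|x|$ for any
$\eta>0$. They are also bounded by $C+C\log(1/|x|)$. By Poincar\'e's inequality they
are small in small balls. So both of our theorems fail if $\sg u$ is replaced by $u$
in I).
\end{exam}

\begin{exam}\label{exK}
Take the Dirichlet condition, $n=30$, $m=n+3$ and $m\llg_0^2<1$. Identify $\RR^{n+1}$
isometrically with the orthogonal complement of
$\mathbf 1=(1,\dots,1)$ in $\RR^{n+2}$. Let $\chi\in C_c^\infty(\Og)$ equal $1$ for
$|x|\le\frac12$. For $s\in[0,1]$ put $d=(|x|^2+(1-s)^2)^{1/2}$ and
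\[
V_s=\delta\chi(x)\Big(2\cdot\mathbf 1+\frac{(x,1-s)}{d}\Big),\qquad
u^s=\big(\delta(1-|x|^2),V_s\big).
\]
For $|x|\le\frac12$ we have $d^2|DV_s|^2\ge(n-1)\delta^2$ and
$d^2|\Delta V_s|\le(n+2)\delta$. In that ball the entries of $u^s$ are positive, and
neither their sum nor the sum of their squares depends on $s$. Choose $\delta\in(0,1)$
so that $|U(u^s)|=1$ at $x=0$. Then $|u^s|\le1$ for $|x|\le\frac12$, and
$K_0(u^s)\to0$ as $x\to0$, uniformly in $s$. Hence $K_0(u^s)$ and
$\log(\llg_0+|u^s|)$, $s<1$, are uniformly bounded and equicontinuous. But $u^1$ is
discontinuous.

We now construct a family whose only possible solutions are the $u^\sg$. Let
$\psi:[0,\infty)\to[0,1]$ be continuous, equal to $0$ on $[0,\frac12]$ and to $1$ on
$[1,\infty)$. Define
\[
\hat f(x,z,p)=\big(2n\delta,\,-\eta\,\Delta V_s(x)\big),\qquad
\eta=\psi\Big(\frac{4d^2}{\delta^2}\Big(1+\frac{|p|^2}{\rho(z)}\Big)\Big),
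\]
where $s$ is the point of $[0,1]$ nearest to $z_1/(\delta(1-|x|^2))$. Then $\hat f$ is
continuous and $|\hat f|\le C(1+|p|^2/\rho(z))$. So S) and I) hold with $f=1$.

Let $u=(u_1,v)$ be a strong solution of \eqref{fam}. It is smooth near $\partial\Og$,
where $\hat f$ is constant. We have $u_1=\delta(1-|x|^2)$, so $s=\sg$, and
$e=v-V_\sg\in W^{1,2}_0(\Og)$ solves $-\Delta e=(1-\eta)\Delta V_\sg$. Where $\eta<1$
we have $|x|<\frac12<\sg$ and
$d^2|Dv|^2\le\delta^2\rho(u)\le2\delta^2+\delta|e|$. At such points
$d^2|De|^2\ge\frac{n-5}{2}\delta^2-\delta|e|$, and therefore
\[
|\Delta V_\sg||e|-\tfrac12|De|^2
\le\frac{(n+3)\delta|e|-\frac{n-5}4\delta^2}{d^2}
\le\frac{(n+3)^2}{n-5}\,\frac{|e|^2}{|x|^2}\le44\,\frac{|e|^2}{|x|^2}.
\]
We test the equation with $e$ and use Hardy's inequality, as J\"ager and Kaul
\cite{JK} do for the equator map. This gives
$\|De\|_2^2\le(\frac12+\frac{44}{196})\|De\|_2^2$, so $u=u^\sg$. Thus $K_0(u)$ and
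$\log(\llg_0+|u|)$ are small in small balls, while \eqref{e1} has no strong solution.
\end{exam}

\end{document}
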